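\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cat}{{}^{\frown}}

\title[Pseudocompact spaces from a tree]{First countable pseudocompact spaces from a tree of finite sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy proved from $\mf s=\mf c$ that there is a first countable pseudocompact space in which no non-empty regular closed subspace has a dense, relatively countably compact subset. We give a short construction of such a space in ZFC. Its points are antichains in a tree of finite sequences.

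Their other two separation results can be obtained by taking countable powers. Altogether, in their terminology, for each infinite cardinal $\kappa=\kappa^\omega$ we get the following spaces of size $\kappa$ in ZFC:
\begin{enumerate}[(1)]
\item an R-hereditarily ``DCC but $\neg$CC'' space;
\item a first countable, R-hereditarily ``DRC but $\neg$DCC'' space;
\item a first countable, R-hereditarily ``SP but $\neg$DRC'' space.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Several natural properties lie between countable compactness (CC) and Hewitt's pseudocompactness \cite{He48}. Call $D\subset X$ \emph{relatively countably compact} in $X$ if each infinite subset of $D$ accumulates to some point of $X$. Following \cite{JSS}, we say that $X$ is
\begin{itemize}
\item \emph{DCC} if some dense subspace of $X$ is countably compact;
\item \emph{DRC} if some dense subset of $X$ is relatively countably compact in $X$;
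\item \emph{SP} (selectively pseudocompact, see \cite{DoSh17}) if for any non-empty open sets $O_n$, $n<\omega$, there are $x_n\in O_n$ such that the sequence $\langle x_n:n<\omega\rangle$ has an accumulation point.
\end{itemize}
Then
\[
\text{CC}\ \Rightarrow\ \text{DCC}\ \Rightarrow\ \text{DRC}\ \Rightarrow\ \text{SP}\ \Rightarrow\ \text{pseudocompact}.
\]
The Tychonoff plank shows that the first arrow cannot be reversed, and a $\Psi$-space does the same for the second \cite{Ma71}. For the third, Berner \cite{Be81} gave two examples, one of them first countable.

Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} asked for examples in which an implication fails everywhere. A space has a property \emph{R-hereditarily} if all of its non-empty regular closed subspaces have it. Berner's first countable space is locally compact, so it is not an example of this kind. The main theorem of \cite{JSS} (Theorem 1.3 there, with the detailed form in Theorem 3.1) provides a first countable R-hereditary example of size $\mf c$, assuming $\mf s=\mf c$. In Section \ref{sc:tree} we prove both forms without that assumption. Their statements are the case $\kappa=\mf c$ of Theorems \ref{tm:A} and \ref{tm:main}.

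\begin{theorem}\label{tm:A}
For each infinite cardinal $\kappa=\kappa^\omega$ there is a first countable, $0$-dimensional $T_2$ space of size $\kappa$ which is R-hereditarily ``SP but $\neg$DRC''.
\end{theorem}

The proof in \cite{JSS}, which is the only earlier one we know, builds a chain of $\mf c$ topological spaces. At each step new points are added, the old basic neighborhoods are enlarged, and the axioms of a base and the separation properties are verified again. The assumption $\mf s=\mf c$ supplies a sequence that is not split by any basic set constructed so far. Related recursions appear in \cite{So06} and \cite{BNZ}.

We define the topology in a single step, from the cones of the tree $\kappa^{<\omega}$. A countable set of nodes meets only countably many cones, so a diagonal argument replaces $\mf s=\mf c$. Left separation comes from appending one suitably large ordinal to the nodes.

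Some ingredients are old. Obtaining pseudocompactness from a maximal almost disjoint family goes back to the $\Psi$-spaces \cite{Mr54}; for its use in first countable extensions see, for example, \cite{Bell85}. Giving each countable object an index above all the ordinals it mentions is a familiar bookkeeping device; compare \cite{Sh86}. The argument of Claim \ref{cl:drc} below is that of \cite[Theorem 3.3(1)]{JSS}, adapted to our space. We use none of the results of \cite{JSS}.

\medskip

The first two arrows are easier, and we deal with them in Section \ref{sc:powers}.

\begin{theorem}\label{tm:B}
For each infinite cardinal $\kappa=\kappa^\omega$ there are $0$-dimensional $T_2$ spaces $X_1$ and $X_2$ of size $\kappa$ such that
\begin{enumerate}[(1)]
\item $X_1$ is R-hereditarily ``DCC but $\neg$CC'';
\item $X_2$ is first countable and R-hereditarily ``DRC but $\neg$DCC''.
\end{enumerate}
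\end{theorem}

Part (1) is \cite[Theorem 1.1]{JSS}. The cases $\kappa=\mf c$ and $\kappa=2^{\omega_1}$ of part (2) imply \cite[Theorem 1.2]{JSS}, which was proved using CH and forcing, and without first countability. Theorems \ref{tm:A} and \ref{tm:B} also give positive answers to Problems 5.4, 5.5 and 5.6 of \cite{JSS}. We do not treat the additional properties listed in \cite[Theorem 2.1]{JSS}, nor the CH example of countable spread in \cite[Section 4]{JSS}.

\subsection*{Notation and terminology.}
``Almost all'' means ``all but finitely many''. A space is \emph{crowded} if it has no isolated points, and $\Delta(X)$ is the least size of a non-empty open subset of $X$. A space is \emph{left separated in type $\kappa$} if it has a well-ordering of type $\kappa$ in which every point is the least element of one of its neighborhoods.

For finite sequences $s$ and $t$, we write $s\subset t$ if $t$ extends $s$ (equality is allowed), and $s\perp t$ if neither extends the other. The sequence $s\cat\alpha$ is $s$ followed by the entry $\alpha$. An \emph{antichain} is a set of pairwise incomparable sequences.

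\section{Examples from countable powers}\label{sc:powers}

A subspace of a countable power was already used in \cite[Theorem 1.1]{JSS}, and the pseudocompactness of the countable power of a $\Psi$-space was shown in \cite{HHM07}. We only need to look at the regular closed subsets of such powers.

\begin{lemma}\label{lm:power}
Assume that the $T_2$ space $Z$ is not countably compact, $E$ is dense in $Z$, and each sequence in $E$ has a subsequence converging in $Z$. Let $H$ be a non-empty regular closed subset of $Z^\omega$. Then $H\cap E^\omega$ is dense and relatively countably compact in $H$, but $H$ is not countably compact.
\end{lemma}

\begin{proof}
The set $E^\omega$ is dense in $Z^\omega$, so its trace on the regular closed set $H$ is dense in $H$. By diagonalization, each sequence in $H\cap E^\omega$ has a subsequence that converges in every coordinate, and its limit lies in $H$. Finally, $H$ contains a non-empty basic open set. Fixing all coordinates except one unrestricted coordinate, we find a closed copy of $Z$ in $H$.
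\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:B}]
In both parts we take $Z^\omega$ for a $0$-dimensional $T_2$ space $Z$ of size $\kappa$, so $|Z^\omega|=\kappa$.

(1) Let $K$ be the one-point compactification of the discrete space $\kappa$. Let $Z$ be the topological sum of $K$ and the plank $\big((\omega_1+1)\times(\omega+1)\big)\setminus\{\langle\omega_1,\omega\rangle\}$, and put $E=K\cup(\omega_1\times(\omega+1))$. The set $\{\omega_1\}\times\omega$ is closed discrete in $Z$, while $E$ is dense and sequentially compact. So Lemma \ref{lm:power} applies. Moreover, $E^\omega$ is sequentially compact, and hence so is its closed subset $H\cap E^\omega$. Thus $H$ is DCC but not CC.

(2) Let $\mathcal A\subset[\kappa]^\omega$ be a maximal almost disjoint family, and let $Z=\kappa\cup\mathcal A$ be its $\Psi$-space. That is, the points of $\kappa$ are isolated, and the basic neighborhoods of $A\in\mathcal A$ are the sets $\{A\}\cup(A\setminus F)$ with $F$ finite. The set $\mathcal A$ is infinite and closed discrete, and by its maximality Lemma \ref{lm:power} applies with $E=\kappa$. So $H$ is DRC but not CC. Since $Z^\omega$ is first countable and $T_2$, its countably compact subspaces are closed. Therefore $H$ is not DCC.
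\end{proof}

\section{SP spaces whose relatively countably compact subsets are nowhere dense}\label{sc:tree}

\begin{theorem}\label{tm:main}
For each infinite cardinal $\kappa=\kappa^\omega$ there is an SP, crowded, first countable, $0$-dimensional $T_2$ space $X$ with $|X|=\Delta(X)=\kappa$ which is left separated in type $\kappa$. Every relatively countably compact subset of $X$ is nowhere dense.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:A} from Theorem \ref{tm:main}]
Let $H\subset X$ be non-empty and regular closed. Then $H$ is SP, because it is closed and each of its non-empty open subsets contains a non-empty open subset of $X$. A dense subset of $H$ is somewhere dense in $X$, so it is not relatively countably compact in $X$, let alone in $H$.
\end{proof}

The proof of Theorem \ref{tm:main} rests on one combinatorial lemma. Let $T=\kappa^{<\omega}$.

\begin{definition}
A countably infinite set $A\subset T$ is \emph{unsplit} if for each $t\in T$ the set $\{a\in A:t\subset a\}$ is finite or cofinite in $A$. Two unsplit sets $A$ and $B$ are \emph{orthogonal} if there is a finite $G\subset T$ such that $a\perp b$ for all $a\in A\setminus G$ and $b\in B\setminus G$.
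\end{definition}

A node has only finitely many initial segments. So if $A$ is unsplit and $t\in T$, then
\begin{equation}\label{eq:dich}
\text{either $t\subset a$ for almost all $a\in A$, or $t\perp a$ for almost all $a\in A$.}
\end{equation}

\begin{klemma}\label{lm:key}
There are a family $X$ of pairwise orthogonal unsplit antichains in $T$ and an injection $\lambda:X\to\kappa$ such that
\begin{enumerate}[(a)]
\item if $a\in x\in X$, then $\lambda(x)$ is the largest entry of $a$;
\item for each infinite $S\subset T$ there are $x\in X$ and one-to-one sequences $\langle s_i:i<\omega\rangle$ in $S$ and $\langle a_i:i<\omega\rangle$ in $x$ such that $s_i$ is comparable with $a_i$ for each $i$.
\end{enumerate}
\end{klemma}

\begin{proof}
There are at most $\kappa^\omega=\kappa$ unsplit sets. The entries occurring in any one of them are bounded below $\kappa$, since $\operatorname{cf}\kappa>\omega$ by K\"onig's theorem. So we can assign to the unsplit sets $A$ pairwise distinct ordinals $\alpha_A<\kappa$ such that $\alpha_A$ exceeds every entry of every member of $A$. Put
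\[
A^+=\{a\cat\alpha_A:a\in A\}\qquad\text{and}\qquad\lambda(A^+)=\alpha_A.
\]
The set $A^+$ is an antichain, because $\alpha_A$ occurs in each of its members in the last place and nowhere else. It is unsplit, because $t\subset a\cat\alpha_A$ holds iff $t\subset a$ or $t=a\cat\alpha_A$.

Let $X$ be a maximal pairwise orthogonal subfamily of $\{A^+:A\text{ is unsplit}\}$. Then $\lambda$ is injective on $X$ and (a) holds.

To prove (b), we may assume that $S$ is countable. Then only countably many nodes have an extension in $S$; list them as $\{t_n:n<\omega\}$. Choose infinite sets $S\supset S_0\supset S_1\supset\cdots$ such that either all or none of the members of $S_n$ extend $t_n$. Picking distinct points from the sets $S_n$, we get an unsplit set $A\subset S$.

By maximality, $A^+$ is not orthogonal to some $x\in X$. (If $A^+\in X$, take $x=A^+$.) So we can successively pick distinct $s_i\in A$ and distinct $a_i\in x$ such that $s_i\cat\alpha_A$ is comparable with $a_i$. Then $s_i$ is comparable with $a_i$ as well.
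\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Take $X$ and $\lambda$ from Key Lemma \ref{lm:key}. For $t\in T$ let
\[
[t]=\{x\in X: t\subset a\text{ for almost all }a\in x\}.
\]
Clearly, $s\subset t$ implies $[t]\subset[s]$, and $s\perp t$ implies $[s]\cap[t]=\emptyset$. Call $O\subset X$ open iff
\[
\text{for each $x\in O$ we have $[a]\subset O$ for almost all $a\in x$.}
\]
This defines a topology on $X$. For $x\in X$ and finite $F\subset T$ write
\[
U(x,F)=\{x\}\cup\bigcup\{[a]:a\in x\setminus F\}.
\]

\begin{claim}\label{cl:top}
Each $[t]$ is clopen, and the sets $U(x,F)$ form a countable clopen neighborhood base at $x$. The space $X$ is $T_2$.
\end{claim}

If $x\in[t]$, then $[a]\subset[t]$ for almost all $a\in x$. If $x\notin[t]$, then $[a]\cap[t]=\emptyset$ for almost all $a\in x$, by \eqref{eq:dich}. So $[t]$ is clopen. It follows from the definition of the topology that the sets $U(x,F)$ are open and form a base at $x$. There are countably many of them, as only $F\cap x$ matters.

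Let $y\ne x$, and let the finite set $G\supset F$ witness that $x$ and $y$ are orthogonal. For $a\in x\setminus G$ and $b\in y\setminus G$ we have $[a]\cap[b]=\emptyset$, $y\notin[a]$ and $x\notin[b]$. Hence $U(x,G)\cap U(y,G)=\emptyset$, and $X$ is $T_2$. Moreover, $U(x,F)$ is the union of $U(x,G)$ and finitely many closed sets $[a]$. So if $y\notin U(x,F)$, then $y$ is not in the closure of $U(x,F)$. Thus $U(x,F)$ is closed.

\begin{claim}\label{cl:size}
Each $[t]$ is non-empty, and $|X|=\Delta(X)=\kappa$. In particular, $X$ is crowded.
\end{claim}

Apply \ref{lm:key}(b) to the set of all extensions of $t$. We get $x\in X$ with infinitely many members comparable with $t$, so $x\in[t]$ by \eqref{eq:dich}. Every non-empty open set contains some $[t]$, and so it contains the $\kappa$ disjoint non-empty sets $[t\cat\alpha]$, $\alpha<\kappa$. Finally, $|X|\le\kappa$ because $\lambda$ is injective.

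\begin{claim}
$X$ is SP.
\end{claim}

Given non-empty open sets $O_n$, choose $t_n\in T$ with $[t_n]\subset O_n$. Extending the $t_n$ if necessary, we may assume that they are distinct. By \ref{lm:key}(b) there are $x\in X$, distinct $n_i<\omega$ and distinct $a_i\in x$ such that $t_{n_i}$ is comparable with $a_i$. By Claim \ref{cl:size} we can pick $x_{n_i}\in[t_{n_i}]\cap[a_i]$. Pick the remaining $x_n\in O_n$ arbitrarily. The points $x_{n_i}$ are distinct, since $x$ is an antichain, and each $U(x,F)$ contains almost all of them. So they converge to $x$.

\begin{claim}\label{cl:left}
If $a\in x\in X$ and $y\in[a]$, then $\lambda(x)<\lambda(y)$. Consequently, $X$ is left separated in type $\kappa$.
\end{claim}

Some member of $y$ extends $a$, and so has $\lambda(x)$ as an entry. Thus $\lambda(x)\le\lambda(y)$ by \ref{lm:key}(a). As $x$ is an antichain, $x\notin[a]$, so $x\ne y$ and the inequality is strict. Now order $X$ according to $\lambda$. The order type is $\kappa$, because $|X|=\kappa$, and each $x$ is the least element of $U(x,\emptyset)$.

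\begin{claim}\label{cl:drc}
If $D\subset X$ is somewhere dense, then $D$ is not relatively countably compact in $X$.
\end{claim}

Fix $t_0$ with $[t_0]\subset\overline D$. Given $t_n\supset t_0$, pick $x_n\in D\cap[t_n]$, and then pick $t_{n+1}\in x_n$ extending $t_n$. By Claim \ref{cl:left} the ordinals $\lambda(x_n)$ strictly increase, so the $x_n$ are distinct.

Suppose that $y$ is an accumulation point of $\{x_n:n<\omega\}$. The closed set $[t_{n+1}]$ contains $x_m$ for all $m>n$, so it contains $y$. By Claim \ref{cl:left}, $\lambda(x_n)<\lambda(y)$ for every $n$. But then $U(y,\emptyset)$ contains no $x_n$, a contradiction.

\smallskip
Claims \ref{cl:top}--\ref{cl:drc} prove the theorem.
\end{proof}

\section{A problem}

Every non-empty open subset of the space of Theorem \ref{tm:main} contains $\kappa$ pairwise disjoint non-empty open sets. We do not know whether large cellularity can be avoided.

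\begin{problem}
Is there, in ZFC, a first countable ccc Tychonoff space which is R-hereditarily ``SP but $\neg$DRC''?
\end{problem}

\end{document}
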